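\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Wh}{\mathrm{Wh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\title[Ribbon concordance in odd dimensions]{Ribbon concordance is not a partial order\\ in odd dimensions greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agol proved Gordon's conjecture that ribbon concordance is a partial order on knots in $S^3$. We show that the corresponding statement for $n$--knots in $S^{n+2}$ is false for every odd $n\geqslant 3$. In each concordance class we construct a sequence of knots, any two of which are ribbon concordant in both directions (Section~\ref{Construction}). Reidemeister torsion shows that infinitely many of them are distinct (Section~\ref{Variation}). For even $n\geqslant 4$ we obtain ribbon concordances from a knot to itself whose exteriors are not $s$--cobordisms (Section~\ref{Consequences}).
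\end{abstract}

\maketitle

\section*{Motivation and main ideas}

In 1981, C.~Gordon~\cite{Gordon} introduced ribbon concordances, which are the concordances of classical knots built from births and saddles alone. He conjectured that two knots joined by ribbon concordances in both directions are isotopic, so that ribbon concordance is a partial order. In 2022, I.~Agol~\cite{Agol} proved the conjecture by comparing representation spaces of knot groups. He derived it from a second theorem: the exterior of a ribbon concordance from a classical knot to itself is an $s$--cobordism. Partial orders of the same kind have since been obtained for links~\cite{Dunkerley} and for $3$--manifolds~\cite{FMZ,Ghanem}.

The definition makes sense in every dimension. Given two $n$--knots in $S^{n+2}$, write $K\leqslant K'$ if some concordance going up from $K$ to $K'$ has critical points of index $0$ and $1$ only. The knots above the unknot are the usual ribbon $n$--knots. For $n=2$ this relation has been studied by Carter--Saito--Satoh~\cite{CSS} and Joseph~\cite{Joseph}, among others. It is always reflexive and transitive. Agol's proof of antisymmetry, however, uses the residual finiteness of classical knot groups and Waldhausen's rigidity theorem. We know of no $n\geqslant 2$ for which antisymmetry had been decided. In this article we decide it for all odd $n$.

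\begin{maintheorem}
Let $n\geqslant 3$ and let $\mathcal{C}$ be a concordance class of $n$--knots.
\begin{enumerate}
\item If $n$ is odd, then $\mathcal{C}$ contains knots $K_0,K_1,K_2,\ldots$ with pairwise non-homeomorphic exteriors such that $K_i\leqslant K_j$ for all $i$ and $j$. In particular, ribbon concordance of $n$--knots is not a partial order.
\item If $n$ is even, then some knot in $\mathcal{C}$ has a ribbon concordance to itself whose exterior is an $h$--cobordism with non-zero Whitehead torsion.
\end{enumerate}
\end{maintheorem}

Thus in each dimension $n\geqslant 3$ at least one of Agol's two theorems fails. Part~(1) also answers negatively, for odd $n\geqslant 3$, the analogue of Gordon's question whether descending chains are eventually constant~\cite[Question~6.2]{Gordon}. We do not settle antisymmetry for even $n$, and in particular not for $2$--knots.

The knots $K_i$ have $h$--cobordant exteriors. Telling $h$--cobordant manifolds apart by Reidemeister torsion goes back to Milnor~\cite{Milnor61,Milnor66}, and for knots to Siebenmann--Sondow~\cite{SS}. The usual realization of a Whitehead torsion requires handles of index $2$ and $3$, whereas the exterior of a ribbon concordance has handles of index $1$ and $2$ only. This is a serious restriction. Rothaus~\cite{Rothaus} found torsions which cannot be realized with such handles, and Cohen~\cite{Cohen} conjectured that no non-zero torsion can; see Kupers--Powell~\cite{KP} for a recent account.

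What gets us past this restriction is a cyclic presentation of the trivial group due to Edjvet--Hammond--Thomas~\cite{EHT}. Read as an equation over $\ZZ/5$, it realizes a non-zero torsion, contrary to Cohen's conjecture. The presentation came from a computer search, and since everything here depends on it we give a proof by hand. We turn it into a concordance with two births and two saddles. The automorphism $t\mapsto t^2$ of $\ZZ/5$ changes the sign of the torsion, and this provides a second ribbon concordance leading back to the initial knot.

\subsection*{Organization}
Section~\ref{Prelim} reviews ribbon concordances and torsions. Section~\ref{Equation} is purely algebraic and solves the equation over $\ZZ/5$. The concordances in both directions are built in Section~\ref{Construction}. In Section~\ref{Variation} we follow the Reidemeister torsion along them and deduce part~(1) of the Main Theorem. Section~\ref{Consequences} contains part~(2), a version for closed manifolds and some remarks on even dimensions.

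\section{Preliminaries}\label{Prelim}

This section fixes our conventions and states the classical results that we need.

\subsection{Some notation}
All manifolds are smooth and oriented, and $I=[0,1]$. An \emph{$n$--knot} $K$ is a submanifold of $S^{n+2}$ diffeomorphic to $S^n$, considered up to ambient isotopy. Its \emph{exterior} $X_K$ is the complement of an open tubular neighbourhood, and its \emph{group} is $G_K=\pi_1(X_K)$. A \emph{meridian} is any element of $G_K$ in the conjugacy class of the oriented boundary of a normal disc. We write $\varphi\colon G_K\to\ZZ$ for the abelianization which sends meridians to $1$.

A \emph{concordance from $K$ to $K'$} is a proper submanifold $\Sigma\cong S^n\times I$ of $S^{n+2}\times I$ with $K$ at level $0$ and $K'$ at level $1$. It is \emph{ribbon} if the height function on $\Sigma$ is a Morse function whose critical points have index $0$ (\emph{births}) or $1$ (\emph{saddles}). The exterior $W$ of $\Sigma$ is a cobordism from $X_K$ to $X_{K'}$ whose lateral boundary $\Sigma\times S^1$ is a product.

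\subsection{Exteriors of ribbon concordances}
The next lemma is standard, compare~\cite[Lemma~3.1]{Gordon}.

\begin{lemma}\label{realize}
Let $K$ be an $n$--knot with $n\geqslant 2$. Let $\mu_1,\ldots,\mu_k$ be meridians of $K$ and let $w_1,\ldots,w_k\in G_K*F$, where $F$ is free on $y_1,\ldots,y_k$. There is a ribbon concordance from $K$ to a knot $K'$, with $k$ births and $k$ saddles, whose exterior $W$ has the following properties.
\begin{enumerate}
\item It is obtained from $X_K\times I$ by attaching $1$--handles $y_1,\ldots,y_k$ and then $2$--handles along the words $y_j(w_j\mu_jw_j^{-1})^{-1}$.
\item The inclusion induces an isomorphism $G_{K'}\to\pi_1(W)$. The meridians of $K$ and of $K'$ lie in the same conjugacy class of $\pi_1(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Create unknotted $n$--spheres $U_1,\ldots,U_k$ in disjoint balls away from $K$. The group of the resulting link is $G_K*F$, with $y_j$ a meridian of $U_j$. Choose an arc from $U_j$ to $K$ in the homotopy class for which the meridians at its two ends, read along the arc, are $y_j$ and $w_j\mu_jw_j^{-1}$. By general position these arcs may be taken disjoint and embedded. Thicken them to bands $D^1\times D^n$ compatible with the orientations, and perform a saddle move along each band. Abstractly, each saddle cancels one birth, so the trace is a concordance.

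A critical point of index $i$ on a submanifold of codimension two adds a handle of index $i+1$ to the exterior, and the $2$--handle of a band identifies the meridians at its ends~\cite[Section~6.2]{GS}. This gives~(1). Seen from $X_{K'}$, the handles have index $n+1\geqslant 3$ and $n+2$, so they do not change the fundamental group. Finally, the meridians of $K$ and $K'$ are freely homotopic in $\Sigma\times S^1$.
\end{proof}

\subsection{Whitehead torsion}
The Whitehead group $\Wh(G)$ is written additively, and $[J]$ is the class of an invertible matrix $J$ over $\ZZ[G]$. The involution $x\mapsto\bar x$ is induced by transposition and $g\mapsto g^{-1}$. Our cobordisms $(W;X,X')$ are products along their lateral boundary. If both inclusions induce isomorphisms on $\pi_1$ and one is a homotopy equivalence, then $W$ is an $h$--cobordism by Poincar\'e duality. We then identify the three fundamental groups. We use the following facts, see~\cite[Sections~7 and 9--11]{Milnor66}.
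\begin{itemize}
\item[(W1)] If $(W,X)$ has only handles of index $1$ and $2$, with incidence matrix $J$, then $\tau(W,X)=-[J]$.
\item[(W2)] One has $\tau(W,X')=(-1)^{\dim X}\,\overline{\tau(W,X)}$.
\item[(W3)] If $(W';X',X'')$ is a second $h$--cobordism, then $\tau(W\cup W',X)=\tau(W,X)+\tau(W',X')$.
\item[(W4)] If $\dim X\geqslant 5$, two $h$--cobordisms on $X$ with the same torsion are diffeomorphic relative to $X$ and to the lateral boundary. This is a form of the $s$--cobordism theorem.
\end{itemize}

\begin{lemma}\label{unique}
Let $n\geqslant 3$. Consider concordances from an $n$--knot $K$ to knots $K'$ and $K''$. If their exteriors are $h$--cobordisms with the same torsion in $\Wh(G_K)$, then $K'$ and $K''$ are isotopic.
\end{lemma}

\begin{proof}
Identify tubular neighbourhoods of both concordances with $K\times I\times D^2$, in the same way at level $0$. The diffeomorphism of exteriors given by (W4) extends over these neighbourhoods. At level $1$ we get a diffeomorphism $(S^{n+2},K')\to(S^{n+2},K'')$ preserving both orientations. By the disc theorem~\cite{Palais}, its restriction to a disc containing $K'$ is ambient isotopic to the inclusion.
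\end{proof}

\subsection{Volume forms and Reidemeister torsion}
Let $Y$ be a finite connected CW--complex and let $\rho$ be a finite dimensional representation of $\pi_1(Y)$ over a field $\mathbb{F}$. The cells define a volume form on each twisted chain group $C_i$. Suppose that $\rho$ is \emph{acyclic}, ie, that the twisted homology vanishes. Choose volume forms on the spaces of boundaries $B_i$. Each exact sequence $0\to B_i\to C_i\to B_{i-1}\to 0$ gives a second volume form on $C_i$. The alternating product of the ratios of the two forms is the \emph{Reidemeister torsion}
\[
\tau_\rho(Y)\in\mathbb{F}^*/\pm\det\rho(\pi_1(Y)).
\]
It has the following two properties.
\begin{itemize}
\item[(R1)] If $Y\subset Y'$ is a homotopy equivalence, then $\tau_\rho(Y')=\tau_\rho(Y)\cdot\det\rho(\tau(Y',Y))$. This follows from~\cite[Theorem~3.1]{Milnor66} and fixes our normalization.
\item[(R2)] The torsion is invariant under homeomorphisms (Chapman~\cite{Chapman}).
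\end{itemize}

\section{An equation over the cyclic group of order five}\label{Equation}

The purpose of this section is to prove the following statement.

\begin{prop}[Edjvet--Hammond--Thomas]\label{collapse}
If two elements $t,v$ of a group satisfy $t^5=1$ and $v^2t=t^2v^3$, then $v=t^{-1}$.
\end{prop}

With $x_i=t^i(tv)t^{-i}$ for $i\in\ZZ/5$, the equation and its conjugates become $x_{i+1}x_i=x_{i+3}x_{i+2}x_{i+1}$. The proposition therefore says that these five relations present the trivial group, which is the point of view of~\cite{EHT}.

\begin{notation}
In this section only, $T,A,B,C$ are the inverses of $t,a,b,c$. The symbol $\sim$ denotes conjugacy, and ``$g$ inverts $h$'' means $ghg^{-1}=h^{-1}$.
\end{notation}

\subsection{Elements of finite order}
The equation can be rewritten in the following ways:
\begin{equation}\label{e1}
t^2=v^2tv^{-3},\qquad T^2=v^3Tv^{-2},\qquad Tv^2t=tv^3,\qquad tv^3T=Tv^2.
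\end{equation}
Together with $t^5=1$, these give
\begin{equation}\label{e2}
\begin{aligned}
tv^2t&=t^3v^3=T^2v^3=v^3Tv,\\
tv^{-1}t&=(tv^{-3})(v^2t)=v^{-2}t^4v^3=v^{-2}Tv^3,\\
Tv^3T&=T^3v^2=t^2v^2=v^2tv^{-1}.
\end{aligned}
\end{equation}

\begin{claim}
One has $v^{15}=1$.
\end{claim}

\begin{proof}
By \eqref{e1} and \eqref{e2},
\[
v^3\sim Tv^2\sim v^3Tv^{-1}=T^2v\sim TvT=v^{-3}tv^2\sim v^2tv^{-3}=t^2.\qedhere
\]
\end{proof}

Set
\[
s=v^3,\qquad r=v^5,\qquad a=tv^6,\qquad b=r^{-1}ar,\qquad c=r^{-1}br.
\]
The elements $s$ and $r$ commute, $s^5=r^3=1$, and
\[
ra=cr,\qquad rb=ar,\qquad rc=br.
\]
Any identity between these elements remains true after the substitution $a\mapsto b\mapsto c\mapsto a$, which we call a \emph{rotation}.

\begin{claim}\label{invert}
One has $a^2\sim r$, so that $a^6=b^6=c^6=1$. Moreover $b$ inverts $a$, $c$ inverts $b$, and $a$ inverts $c$.
\end{claim}

\begin{proof}
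Compute $tv^2T$ in two ways:
\[
(tv^2t)T^2=v^3Tv^4Tv^{-2},\qquad (tv^{-1}t)(Tv^3T)=v^{-2}Tv^5tv^{-1}.
\]
It follows that
\begin{equation}\label{e3}
Tv^5t=v^5Tv^4Tv^{-1}=v^5(Tv^4)^2v^{-5}.
\end{equation}
On the other hand $(tv^3)a(tv^3)^{-1}=(tv^3)^2T=(Tv^2t)^2T=Tv^4$. Hence $a^2\sim r$. Next, $b=v^{-5}tv^{-4}$, and \eqref{e3} gives
\[
Bab=v^4(Tv^5t)vtv^{-4}=v^9T=A.
\]
The other two relations follow by rotation.
\end{proof}

\subsection{Rewriting rules}
We have $t=as^3$, $v=s^2r^{-1}$ and $v^2=s^4r$. The relations $v^2t=t^2v^3$ and $tv^2t=v^3Tv$ become respectively
\[
s^4ras^3=as^3as^4\qquad\text{and}\qquad s^2as^2csb=r.
\]
The first one yields the first line below. The second one and its rotations yield the second line. The third line is obtained by taking inverses.
\begin{equation}\label{rules}
\begin{aligned}
sas^3&=cs^4Cr, & s^3as&=As^4cr,\\
s^2as^2&=As^4Br, & s^2as&=Bs^3Br, & sas^2&=Bs^3Cr,\\
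s^4As^2&=Asbr^{-1},\quad & s^4As^3&=cs^2cr^{-1},\quad & s^3As^4&=as^2cr^{-1}.
\end{aligned}
\end{equation}
In the next two proofs, each expression in parentheses is replaced using one of these rules or one of its rotations.

\begin{claim}\label{edge}
One has $s^2\cdot aCB=Acb\cdot s^2$.
\end{claim}

\begin{proof}
It suffices to compare
\begin{align*}
sas&=s^4(s^2as)=(s^4Bs^3)Br=as^2aC,\\
sas&=(sas^2)s^4=B(s^3Cs^4)r=Bcs^2b=cbs^2b.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{three}
The element $g=s^2Cas$ has the three expressions
\[
g=B^3s^3BAc=cBs^4CaBs^4a=As^4B^2s^4ar^2.
\]
\end{claim}

\begin{proof}
By Claim~\ref{edge},
\[
aCB=s^3Acbs^2=(s^3As^4)(scs^3)(s^2bs^2)=as^2c^2s^4CBs^4Cr.
\]
Solving for $s^4CBs^4$ and inverting, we get $sbcs=Cabs^2b^2r$. Claim~\ref{invert} gives $aCB\cdot a=aCAB=cB=bc$. Using Claim~\ref{edge} again,
\[
s^2bcs=Acb(s^2as)=Acs^3Br.
\]
These two formulas show that $Acs^3=sCabs^2b^3$. Invert this identity and multiply by $s$ on the right to obtain the first expression.

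For the second one, we compute
\[
s^2Cs^2=s^3(s^4Cs^2)=(s^3Cs^4)s^2ar^{-1}=c(s^2bs^2)r^{-1}ar^{-1}=cBs^4Car^{-1}.
\]
Therefore $g=s^2Cs^2(s^3as)=cBs^4CaBs^4a$. Finally $Ca=ac$, so that
\[
g=(s^2as^2)(s^3cs)=As^4Br\cdot Cs^4br=As^4B^2s^4ar^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{collapse}}
Let $N$ be the subgroup generated by $a,b,c$. It is normalized by $r$. Set $j=baC$. By Claim~\ref{invert},
\[
jcB=A,\qquad jB^3=Ab^4C=AB^2C=B^3\cdot aCB.
\]
Claim~\ref{edge} can be written $aCB\cdot s^3=s^3\cdot Acb$. Hence the first expression of Claim~\ref{three} shows that $jg=gh$ for some $h\in N$. Substitute the second expression on the left and the third one on the right:
\[
As^4CaBs^4a=As^4B^2s^4ar^2h.
\]
Consequently
\[
s\cdot b^2CaB\cdot s^{-1}=ar^2hA\in Nr^2.
\]
Now $b^2CaB=b^3CA$, and its square is $b^3B^3CaCA=1$. The square of an element of $Nr^2$ lies in $Nr$. We conclude that $r\in N$.

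Each of $a,b,c$ conjugates $a^2$ to $a^{\pm2}$, so $b^2=r^{-1}a^2r=a^{\pm2}$. Thus $b$ both commutes with $a^2$ and inverts it, which gives $a^4=1$. Since $a^6=1$ we get $a^2=1$, and then $r=1$ by Claim~\ref{invert}. Now $a=b=c=A$, and Claim~\ref{edge} says that $a$ commutes with $s^2=v$. Hence $t$ commutes with $v$, and the equation reduces to $tv=1$. \qed

\section{Construction of the concordances}\label{Construction}

We now turn Proposition~\ref{collapse} into a ribbon concordance, and show that a second concordance of the same kind undoes the first.

\subsection{Marked knots}
A \emph{marking} of a knot $K$ is an element $t\in G_K$ of order $5$ such that $\mu t\mu^{-1}=t^{-1}$ for some meridian $\mu$. If $t$ is a marking, so is $t^2$. Set
\[
u(t)=t^2+t^3-1\in\ZZ[G_K].
\]
This element is fixed by the involution. It is a unit, because
\begin{equation}\label{unit}
u(t)\,u(t^2)=(t^2+t^3-1)(t+t^4-1)=1.
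\end{equation}

\subsection{The concordance attached to a marking}

\begin{prop}\label{step}
Let $n\geqslant 2$ and let $t$ be a marking of an $n$--knot $K$. There is a ribbon concordance $\Sigma(K,t)$ from $K$ to a knot $K'$, with two births and two saddles, whose exterior $W$ is an $h$--cobordism with
\[
\tau(W,X_K)=-[u(t)],\qquad \tau(W,X_{K'})=(-1)^{n+1}[u(t)].
\]
Under the identification $G_K\cong G_{K'}$, the element $t$ is a marking of $K'$.
\end{prop}

\begin{proof}
Let $\mu$ be a meridian inverting $t$. Consider the meridians $\mu_1=t^{-1}\mu t=t^{-2}\mu$ and $\mu_2=\mu$, and the word
\[
v=y_1y_2^{-1}t\in G_K*F.
\]
Apply Lemma~\ref{realize} with $k=2$ and $w_1=w_2=v^{-2}$. Then
\[
\pi_1(W)=\langle G_K,\,y_1,\,y_2\mid y_1=v^{-2}\mu_1v^2,\ y_2=v^{-2}\mu_2v^2\rangle.
\]

\begin{claim}
The homomorphism $G_K\to\pi_1(W)$ is an isomorphism, and $v=t^{-1}$ in $\pi_1(W)$.
\end{claim}

\begin{proof}[Proof of the claim]
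Since $\mu_1\mu_2^{-1}=t^{-2}$, the relations imply $v=v^{-2}t^{-2}v^2t$, that is, $v^2t=t^2v^3$. By Proposition~\ref{collapse} we have $v=t^{-1}$. Thus $y_j=t^2\mu_jt^{-2}$, and the homomorphism is onto. Conversely, the retraction $G_K*F\to G_K$ defined by $y_j\mapsto t^2\mu_jt^{-2}$ sends $v$ to $t^{-1}$. It therefore respects both relations and induces a left inverse.
\end{proof}

\begin{claim}
The incidence matrix $J$ of the handles of $(W,X_K)$ is invertible over $\ZZ[G_K]$, and $[J]=[u(t)]$.
\end{claim}

\begin{proof}[Proof of the claim]
The entries of $J$ are the Fox derivatives of the two attaching words with respect to $y_1$ and $y_2$, evaluated in $\ZZ[G_K]$. Let $p$ be the column and $q$ the row with entries
\[
p_j=\frac{\partial(v^{-2}\mu_jv^2)}{\partial v},\qquad q_k=\frac{\partial(y_1y_2^{-1}t)}{\partial y_k},
\]
where $v$ is treated as a free variable in the first formula. The chain rule gives $J=\mathbf{1}_2-pq$. Applied to the composition in the other order, it gives
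\[
qp=\frac{\partial(v^{-2}t^{-2}v^2t)}{\partial v}=-v^{-1}-v^{-2}+v^{-2}t^{-2}(1+v)=-t-t^2+1+t^{-1}.
\]
Hence $1-qp=t^{-1}u(t)$ is a unit. Elementary operations reduce the matrix $\left(\begin{smallmatrix}\mathbf{1}_2&p\\ q&1\end{smallmatrix}\right)$ both to $(\mathbf{1}_2-pq)\oplus 1$ and to $\mathbf{1}_2\oplus(1-qp)$. The claim follows.
\end{proof}

By the two claims, $X_K\subset W$ induces an isomorphism on $\pi_1$ and on the homology of the universal covers. So it is a homotopy equivalence. By Lemma~\ref{realize}(2), $W$ is an $h$--cobordism and $\mu$ is a meridian of $K'$. The torsions are given by (W1) and (W2), since $\dim X_K=n+2$.
\end{proof}

\subsection{The way back}

\begin{theorem}\label{back}
In Proposition~\ref{step}, assume that $n\geqslant 3$. Then $K\leqslant K'$ and $K'\leqslant K$.
\end{theorem}

\begin{proof}
The element $t^2$ is a marking of $K'$. Let $K''$ be the upper end of $\Sigma(K',t^2)$, so that $K\leqslant K'\leqslant K''$. By (W3) and \eqref{unit}, the exterior of the composite concordance is an $h$--cobordism on $X_K$ with torsion
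\[
-[u(t)]-[u(t^2)]=0.
\]
Lemma~\ref{unique}, applied to this concordance and to $K\times I$, shows that $K''$ is isotopic to $K$.
\end{proof}

\section{Variation of the Reidemeister torsion}\label{Variation}

It remains to see that, for odd $n$, repeating the construction produces infinitely many knots.

\subsection{A finite set of invariants}
Let $D\subset\mathrm{O}(2)$ be the dihedral group of order $10$. A homomorphism $\alpha\colon G_K\to D$ defines a representation
\[
\rho_\alpha\colon G_K\to\mathrm{GL}_2(\RR(z)),\qquad \rho_\alpha(g)=z^{\varphi(g)}\alpha(g).
\]
When $\rho_\alpha$ is acyclic, we write $\tau(K,\alpha)$ for the class of $\tau_{\rho_\alpha}(X_K)$ in $\RR(z)^*/\pm z^{\ZZ}$. Let $\mathcal{T}(K)$ be the set of all these classes and of their images under $z\mapsto z^{-1}$. This set is finite, because $G_K$ is finitely generated. By (R2) it depends only on the homeomorphism type of $X_K$.

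Given a marking $t$, we call $\alpha$ \emph{adapted} if $\rho_\alpha$ is acyclic and $\alpha(t)$ is the rotation of angle $2\pi/5$. Let $\gamma=(1+\sqrt5)/2$. If $\alpha$ is adapted, then $\rho_\alpha(u(t))$ is the scalar matrix $2\cos(4\pi/5)-1=-\gamma^2$. Thus
\begin{equation}\label{det}
\det\rho_\alpha(u(t))=\gamma^4.
\end{equation}

\begin{lemma}\label{jump}
In Proposition~\ref{step}, assume that $n$ is odd and that $\alpha$ is adapted to $(K,t)$. Then $\alpha$ is adapted to $(K',t)$, and
\[
\tau(K',\alpha)=\gamma^{-8}\,\tau(K,\alpha).
\]
\end{lemma}

\begin{proof}
The identification $G_K\cong G_{K'}$ comes from a homotopy equivalence and preserves $\varphi$. Hence it preserves acyclicity. As $n$ is odd, $\tau(W,X_K)=-[u(t)]$ and $\tau(W,X_{K'})=[u(t)]$. By (R1) and \eqref{det},
\[
\gamma^{-4}\,\tau(K,\alpha)=\tau_{\rho_\alpha}(W)=\gamma^{4}\,\tau(K',\alpha).\qedhere
\]
\end{proof}

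\subsection{Existence of marked knots}

\begin{lemma}\label{exist}
Let $n\geqslant 2$. Each concordance class of $n$--knots contains a knot with a marking and an adapted homomorphism.
\end{lemma}

\begin{proof}
Spin the figure eight knot $n-2$ times, in the sense of Artin. This gives an $(n-1)$--knot $k$ with the same group and meridian. The quotient of this group by the square of the meridian is $D$. So the double branched cover of $k$ has fundamental group $\ZZ/5$, on which the covering involution acts by inversion.

Let $L$ be the $2$--twist spin of $k$. By Zeeman's theorem~\cite{Zeeman}, $X_L$ fibres over the circle. The fibre $V$ is the double branched cover minus an open ball, and the monodromy is induced by the covering involution. Hence
\[
G_L=\langle t,\mu\mid t^5=1,\ \mu t\mu^{-1}=t^{-1}\rangle,
\]
where $\mu$ is a meridian. Let $\alpha$ send $t$ to the rotation of angle $2\pi/5$ and $\mu$ to a reflection. In the Wang sequence of the fibration, the endomorphism of $H_i(V;\RR^2_\alpha)\otimes\RR(z)$ has the form $z^{\pm1}f-1$, with $f$ defined over $\RR$. It is invertible, so $\rho_\alpha$ is acyclic.

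Now let $P$ be any $n$--knot. The exterior of $P\mathbin{\sharp}L$ is the union of $X_P$ and $X_L$ along a meridional copy of $S^1\times D^n$. Its group is $G_P*_{\ZZ}G_L$, so $t$ is a marking of $P\mathbin{\sharp}L$. Extend $\alpha$ by setting $\alpha(g)=\alpha(\mu)^{\varphi(g)}$ for $g\in G_P$. On $X_P$ and on $S^1\times D^n$, the representation $\rho_\alpha$ is the sum of the characters $z^\varphi$ and $(-z)^\varphi$. These are acyclic, since the infinite cyclic cover of a finite complex with the homology of a circle has finite dimensional real homology~\cite{Milnor68}. By the Mayer--Vietoris sequence, $\alpha$ is adapted to $(P\mathbin{\sharp}L,t)$.

Concordance classes form a group under connected sum. So each of them contains a knot of the form $P\mathbin{\sharp}L$.
\end{proof}

\subsection{Proof of part (1) of the Main Theorem}
Choose $K_0\in\mathcal{C}$, $t$ and $\alpha$ as in Lemma~\ref{exist}. Define $K_{i+1}$ inductively as the upper end of $\Sigma(K_i,t)$. By Theorem~\ref{back} and transitivity, $K_i\leqslant K_j$ for all $i$ and $j$. By Lemma~\ref{jump},
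\[
\gamma^{-8i}\,\tau(K_0,\alpha)\in\mathcal{T}(K_i).
\]
These classes are pairwise distinct in $\RR(z)^*/\pm z^{\ZZ}$, while each set $\mathcal{T}(K_i)$ is finite. Hence a given homeomorphism type occurs only finitely often among the exteriors $X_{K_i}$. A suitable subsequence has all the required properties. \qed

\section{Further results and remarks}\label{Consequences}

\subsection{Self-concordances in even dimensions}
We prove part~(2) of the Main Theorem. Let $n\geqslant 4$ be even, and choose $K\in\mathcal{C}$, $t$ and $\alpha$ as in Lemma~\ref{exist}. Let $K'$ be the upper end of $\Sigma(K,t)$, and let $W$ be the exterior of this concordance. We compare two concordances starting at $K$.
\begin{itemize}
\item The first is $\Sigma(K,t)$ followed by $\Sigma(K',t)$. It is ribbon, and its exterior has torsion $-2[u(t)]$.
\item The second is $\Sigma(K,t)$ followed by the same concordance turned upside down. It ends at $K$. Since $n$ is even, its exterior has torsion $\tau(W,X_K)+\tau(W,X_{K'})=-2[u(t)]$.
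\end{itemize}
By Lemma~\ref{unique}, the first one also ends at a knot isotopic to $K$. Its torsion is non-zero by \eqref{det}. \qed

\subsection{Closed manifolds}
Following Daemi--Lidman--Vela-Vick--Wong~\cite{DLVW}, call a homology cobordism \emph{ribbon} if it is built with handles of index $1$ and $2$ only. The partial order theorems of~\cite{FMZ,Ghanem} concern such cobordisms between $3$--manifolds. They do not extend to higher odd dimensions either.

\begin{prop}
Let $d\geqslant 5$ be odd. There are infinitely many pairwise non-homeomorphic closed $d$--manifolds, any two of which are joined by ribbon homology cobordisms in both directions.
\end{prop}

\begin{proof}
Let $M$ be a closed $d$--manifold whose group is generated by an element $t$ of order $5$. Attach to $M\times I$ an oriented $1$--handle $v$, and then a $2$--handle along an embedded circle representing $v^2tv^{-3}t^{-2}$. By Proposition~\ref{collapse} the fundamental group is unchanged. The Fox derivative of this word at $v=t^{-1}$ is $-t^{-1}u(t)$. As in Proposition~\ref{step}, we obtain an $h$--cobordism from $M$ to a manifold $M'$, with torsion $-[u(t)]$. By \eqref{unit} and (W4), the same construction applied to $(M',t^2)$ leads back to $M$.

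Start with a lens space $S^d/(\ZZ/5)$ and iterate $M\mapsto M'$. The representation sending $t$ to the rotation of angle $2\pi/5$ is acyclic, since $t$ acts trivially on $H_*(S^d)$. As in Lemma~\ref{jump}, its torsion in $\RR^*/\pm1$ is multiplied by $\gamma^{-8}$ at each step. There are finitely many homomorphisms $\ZZ/5\to D$, so infinitely many homeomorphism types occur.
\end{proof}

\subsection{Remarks on the remaining dimensions}
Antisymmetry remains open for even $n$. The unit $u(t)$ is fixed by the involution, so for even $n$ the two torsions in Proposition~\ref{step} coincide. By (R1), the exteriors of $K$ and $K'$ then have the same Reidemeister torsion for every acyclic representation. To apply our method one would need a class in a Whitehead group which is not fixed by the involution and which, together with its opposite, is realized by handles of index $1$ and $2$. We know of no such class.

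For $n=2$ there is a second difficulty. Proposition~\ref{step} still gives smooth ribbon concordances whose exteriors are $h$--cobordisms with non-zero torsion. But (W4) is not available in this dimension, so the proof of Theorem~\ref{back} does not apply.

\end{document}
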